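\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Oi}{O(\sigma^{\infty})}
\begin{document}
\title{Relaxation at Finite Wave Number for the Kicked Rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Ruelle resonances of the kicked rotor with noise of strength $\sigma$
are determined, with error bounds, for large stochasticity parameter $K$
and $\sigma\geq K^{-1+\epsilon}$. Values of $K$ close to multiples of
$\pi$ are excluded. The wave number in the momentum direction is conserved
modulo one. In each sector where it is not close to an integer, weak noise
leaves exactly four resonances of order $K^{-1/2}$. They are given by a
quartic equation with Lerch zeta coefficients, which does not contain the
noise. These resonances belong neither to the known diffusive family nor
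to the known angular one. All smaller resonances of these sectors are
obtained, to any power of $\sigma$, from explicit finite matrices. Near
integer wave numbers the two known families follow from one secular
equation, and the angular rates are found to depend on the wave number.
\end{abstract}
\maketitle
\noindent PACS number(s): 05.45.-a, 05.45.Ac
\medskip

Chaotic motion is conveniently described by phase space densities. The
Frobenius-Perron (FP) operator, which propagates them, determines how fast
an initial inhomogeneity is forgotten. For hyperbolic systems the rates
are given by the Ruelle resonances, the poles of the continued matrix
elements of its resolvent~\cite{Ruelle,Gaspard,HS}. For a mixed phase
space there is no comparable theory. One therefore adds weak noise, which
turns the resonances into eigenvalues. Even then it is hard to find all of
them, because the number of modes that survive the noise grows as the
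noise is reduced. In this letter the resonances of the noisy kicked rotor
are calculated for strong kicks with controlled errors. In most symmetry
sectors the leading ones form a family that, to our knowledge, has not
been found before.

The angle $\theta$ and the angular momentum $J$ of the rotor evolve by the
standard map, $\bar J=J-K\sin\theta$ and $\bar\theta=\theta+\bar J$.
Gaussian noise of variance $\sigma^2$ is added to the angle at each step.
Khodas and Fishman~\cite{KF} studied this system on the torus
$0\leq J<2\pi s$. They kept the leading terms in $K^{-1/2}$ and took the
limits in the order $s\to\infty$, $K\to\infty$, $\sigma\to0$. Besides
$z=1$ they found diffusive resonances, for wave numbers $|k|\ll1/K$, and
angular ones:
\begin{equation}
z_k=e^{-Dk^2},\quad D=\frac{K^2}{4}\bigl(1-2J_2(K)\bigr);
\qquad \tilde z_p=\sqrt{J_{2p}(pK)} .
\label{old}
\end{equation}
They conjectured that these exhaust the relaxation rates. The longer
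account~\cite{KFA} notes that the remaining fast modes are beyond the
reach of its expansion.

We use the FP operator $U$ of Ref.~\cite{KF}. It acts on the Fourier modes
$e^{im\theta+ikJ}$, where $k$ is a multiple of $1/s$, or any real number
if $J$ is unbounded. Label a mode by its previous and current wave
numbers, $(a,b)=(k-m,k)$. Then
\begin{equation}
U|a,b)=\sum_{c\in b+\Z}w(c-b)\,J_{a-2b+c}(bK)\,|b,c),
\qquad w(m)=e^{-\sigma^2m^2/2}.
\label{U}
\end{equation}
Thus $U$ splits into sectors $a,b\in q+\Z$, with $|q|\leq1/2$. In each
sector the resonances are the nonzero eigenvalues, counted with algebraic
multiplicity. The families (\ref{old}) come from $|q|\ll1/K$.

Fix $0<\epsilon\leq1/4$ and $0<\delta\leq1/2$, and assume throughout that
\begin{equation}
K^{-1+\epsilon}\leq\sigma\leq1,\qquad
\operatorname{dist}(K,\pi\Z)\geq\delta .
\label{range}
\end{equation}
This range contains the order of limits of Ref.~\cite{KF}. Constants may
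depend on $\epsilon$, $\delta$ and the order of an expansion, but not on
$K$, $\sigma$ or $q$. Two lists of eigenvalues are said to agree within
$t$ if, after zeros are added to both, they can be paired with differences
at most $t$. We prove three statements, of which the first two are the
main result.

(A) {\em Let $|q|\geq\delta$, let $\sigma$ be small enough, and put
$\eta=\sigma^2+1/K$. Define
\begin{equation}
G(y)=\sqrt2\sum_{n:\,2\pi n<y}\frac{e^{2\pi inq}}{\sqrt{y-2\pi n}},
\label{G}
\end{equation}
and set $A=G(K)$, $B=G(K+\pi)$ and $\Delta=A^2-e^{-2\pi iq}B^2$. The
roots of
\begin{equation}
\mu^4-2\,\mathrm{Re}(A)\,\mu^3+2\,\mathrm{Re}(\bar A\Delta)\,\mu
-|\Delta|^2=0
\label{quartic}
\end{equation}
are bounded away from $0$ and $\infty$. Write the resonances as
$z=\mu/\sqrt K$. Four of the numbers $\mu$ equal these roots up to
$O(\eta^{1/4})$, and up to $O(\eta)$ for a root that stays separated from
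the others. All the remaining ones are $O(\eta^{1/2})$.}

(B) {\em Let $|q|\geq\delta$. For every integer $N\geq1$ there is an $r$
such that, for small enough $\sigma$, the numbers $\mu=\sqrt K\,z$ agree
within $\sigma^N$ with the eigenvalues of the finite matrix $M_r$ of
(\ref{Mr}). At most $CN^2$ of them satisfy $|\mu|\geq\sigma^N$, where $C$
is an absolute constant.}

The third statement covers every $q$, including the small values left out
above. Put $\tau=qK$. On $\ell^2(\Z)$ let $P$ be the projection on $p=0$,
let $Q=1-P$, and define a matrix $S$ and a diagonal matrix $d$ by
\begin{equation}
S_{pp'}=J_{p+p'}(\tau),\qquad d_0=0,\quad
d_p=J_{2p}(pK+\tau)\,e^{-\sigma^2p^2}\quad(p\neq0).
\end{equation}
Write $S_Q$ for the block $QSQ$ on $p\neq0$.

(C) {\em For large $K$, the resonances with
$|z|\geq K^{-1/4-\epsilon/20}$ are, with multiplicity, the points where
\begin{equation}
F(z)=z^2S-zP-d-E(z)
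\label{F}
\end{equation}
is not invertible. Here $E=QEQ$ is analytic and
$\|E(z)\|\leq CK^{-1}\ln K/|z|$ for $|z|\leq2$. If
$|J_0(\tau)|\geq\delta$, one resonance is
\begin{equation}
z=J_0(\tau)+J_0(\tau)^{-2}\sum_pJ_p(\tau)^2d_p+O(\tau^2K^{-1}\ln K).
\label{slow}
\end{equation}
For the others, the numbers $K^{1/4}z$ agree within $o(1)$, uniformly as
$K\to\infty$, with $\pm\sqrt\lambda$, where $\lambda$ runs over the
eigenvalues of the compact operator $\sqrt K\,S_Q^{-1}d$.}

The informal reason for (A) is simple. A kick stretches a density by a
factor $K|\cos\theta|$, and the noise erases the resulting detail unless
$\theta$ is close to $\pm\pi/2$. When no wave number in the sector is
small, this selection acts at every kick. Only the four pairs of
successive angles $\pm\pi/2$ are left. The terms of (\ref{G}) are the
caustics in the distribution of momentum transfer, added with their Bloch
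phases. They diverge for $K\in\pi\Z$, where orbits can return to these
angles indefinitely, as in the accelerator modes~\cite{KRW}.

The sum over Fourier paths generated by (\ref{U}) goes back to Rechester
and White~\cite{RW}, who found $D$. Quartets of leading resonances were
found by Blum and Agam~\cite{BA} and in Ref.~\cite{KFA}.
Venegeroles~\cite{Ven} calculated corrections to both families (\ref{old})
by the projection method of Ref.~\cite{HS}, which we also use for (C).
These calculations are perturbative and concern small or integer wave
numbers. Rigorous work on randomly perturbed maps of this type gives
Lyapunov exponents and bounds on mixing rates~\cite{BXY,LS}, and positive
entropy without noise has recently been announced~\cite{entropy}. These
results do not locate individual resonances. The strategy of discarding
frequencies that escape is borrowed from the semiclassical theory of
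transfer operators~\cite{Faure}.

The derivation begins with a bound on a single kick. Write $U=wU_0$, where
$U_0$ is the unitary operator at $\sigma=0$. Let $\mathcal K=q+\Z$ for (A)
and (B), and $\mathcal K=(q+\Z)\setminus\{q\}$ for (C). In both cases
$|k|\geq\delta$ on $\mathcal K$. Let $\Pi$ project on the modes whose
current wave number is in $\mathcal K$, and put
\begin{equation}
T=\sqrt K\,w^{1/2}U_0w^{1/2}\,\Pi .
\end{equation}
For $k\in\mathcal K$ and $x=kK$ we have
\begin{equation}
|J_{m'-m}(x)|\,[w(m)w(m')]^{1/4}\leq C|x|^{-1/2}.
\label{bessel}
\end{equation}
If $|m'-m|\leq|x|/2$, this is van der Corput's estimate for the Bessel
integral. Otherwise the noise factor is at most $e^{-\sigma^2x^2/128}$,
and (\ref{range}) gives $\sigma|x|\geq\delta^{1-\epsilon}|x|^\epsilon$. It
follows that $\|T\|\leq C/\sigma$ and that $w^{1/2}U_0w^{1/2}$ is compact.
The latter operator has the same nonzero spectrum as $U$, with
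multiplicities. In cases (A) and (B) the numbers $\mu$ are therefore the
nonzero eigenvalues of $T$.

The central step is a cancellation over three kicks. Let $\chi$ be smooth
and even, with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and to $0$
outside $(-2,2)$. Put
\begin{equation}
\Lambda=\sigma^{-1/4},\qquad\Lambda_1=K^{1/2-\epsilon/4}.
\end{equation}
Let $X$ and $X_1$ multiply $|a,b)$ by $\chi(b/\Lambda)$ and
$\chi(b/\Lambda_1)$. For small $\sigma$, which forces large $K$, we have
$XX_1=X$. The symbol $\Oi$ denotes a quantity of norm at most
$C_n\sigma^n$ for every $n$. We claim that for any function $g$ of the
current wave number with $|g|\leq1$,
\begin{equation}
TgT(1-X_1)T=\Oi,\qquad TgX_1T(1-X)TX_1=\Oi .
\label{cancel}
\end{equation}

To prove this, multiply each $w(m)^{1/2}$ by $\chi(m/m_*)$, with
$m_*=\sigma^{-1-\epsilon/2}\leq K^{1-\epsilon/2}$. By (\ref{bessel}) this
changes $T$ by $\Oi$. The two products then have $O(m_*^2)$ nonzero
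elements in each row and column, so it suffices to estimate one element.
Up to a bounded factor, the element from $|a,b)$ to $|e,f)$ is
\begin{equation}
K^{3/2}\sum_c\varphi(c)\,J_{a-2b+c}(bK)\,J_{b-2c+e}(cK)\,J_{c-2e+f}(eK).
\label{three}
\end{equation}
Here $b,e\in\mathcal K$, and all three orders are at most $4m_*$ in
modulus. The weight $\varphi$ collects the cutoffs and noise factors that
depend on $c$. It is supported in $|c|\geq\Lambda$, within an interval of
length $4m_*$, and $|\varphi^{(n)}|\leq C_n\Lambda^{-n}$.

Suppose that $0<\beta\leq1/10$ and $|\nu|\leq\beta|x|/4$. Then
\begin{equation}
J_\nu(x)=\sum_{\alpha=\pm}\int\frac{d\theta}{2\pi}\,
\chi\Bigl(\frac{\theta-\alpha\pi/2}{\beta}\Bigr)
e^{i(x\sin\theta-\nu\theta)}
+O\bigl(\beta\,(|x|\beta^2)^{-n}\bigr)
\label{local}
\end{equation}
for every $n$. Indeed, at a distance $t\geq\beta$ from $\pm\pi/2$ the
derivative of the phase exceeds $|x|t/3$ in modulus, and its higher
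derivatives are at most $|x|$. Each integration by parts in the omitted
integral thus gains a factor $C/(|x|t^2)$.

Put $c_0=\delta/20$. For the outer factors of (\ref{three}) take
$\beta=\min(c_0,\sigma^{-2}|x|^{-1/2})$. Then $\beta|x|\geq16m_*$ and
$|x|\beta^2\geq C^{-1}/\sigma$. For the middle factor take
$\beta=c_0K^{-1/2}$, so that $|x|\beta^2\geq c_0^2\Lambda$. The condition
on its order becomes
\[
|b-2c+e|\leq c_0|c|K^{1/2}/4 .
\]
In the first product of (\ref{cancel}) it holds because
$|c|\geq\Lambda_1$ and $m_*\leq K^{1-\epsilon/2}$. In the second it holds
because $|b|,|e|\leq2\Lambda_1=o(K^{1/2})$. Each Bessel function is now a
localized integral, with integration range $O(\sigma^{-2}K^{-1/2})$, plus
an error $K^{-1/2}\Oi$. None of the three windows depends on $c$. Inside
the triple integral the sum over $c$ is $\sum_c\varphi(c)e^{icY}$, with
\[
Y=K\sin\theta_2+2\theta_2-\theta_1-\theta_3 .
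\]
On the windows, $Y$ is within $2c_0^2+8c_0<\delta/2$ of $\pm K+\pi\Z$. It
is therefore at least $\delta/2$ away from $2\pi\Z$. Summation by parts
$n$ times bounds the sum by $C_nm_*\Lambda^{-n}$, which proves
(\ref{cancel}).

We now take $|q|\geq\delta$ and remove the large wave numbers. Split
$T=V+W$, with $V=XT$ and $W=(1-X)T$. Consider a product of a fixed number
of factors $V$ and $W$, in which some $W$ has at least three factors on
its left and one on its right. Such a product is $\Oi$. To see this, note
that it is a sum of terms containing
\[
Tg_3Tg_2T(1-X)Tg_1T,\qquad g_i\in\{1,X\}.
\]
Write $g_i=g_iX_1+g_i(1-X_1)$ for $i=1,2$. The second part is either zero
or $1-X_1$, and the first estimate in (\ref{cancel}) removes it. The
second estimate removes what is left.

Suppose that $R=(\mu-V)^{-1}$ exists, and that $\|R\|$ and $1/|\mu|$ are
bounded by a fixed power of $1/\sigma$. Substitute
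\[
R=\sum_{j=0}^{3}\mu^{-j-1}V^j+\mu^{-4}VRV^3
\]
in $(WR)^5$. In every term the fourth $W$ is placed as just described, so
$(WR)^5=\Oi$. Consequently
\begin{equation}
\mu-V-tW=(1-tWR)(\mu-V)\quad\text{is invertible for }0\leq t\leq1 .
\label{homotopy}
\end{equation}

The operator $V^2$ maps into the invariant subspace
$|a|,|b|\leq2\Lambda$, whose dimension is $O(\sigma^{-1/2})$. On this
subspace $w^{1/2}$ is close to $1$. Conjugation by it turns $V$ into the
matrix $V'$ with elements
$\sqrt K\,\chi(c/\Lambda)\,w(c-b)\,J_{a-2b+c}(bK)$. Hence $V$ and $V'$
have the same nonzero spectrum. The identity
$R=\mu^{-1}+\mu^{-2}V+\mu^{-2}RV^2$ carries a polynomial resolvent bound
from $V'$ to $V$.

For $V'$ we can use Hankel's expansion (Ref.~\cite{DLMF}, Sec.~10.17). For
integer $\nu$ and real $x$ with $1+\nu^2\leq|x|$, it reads
\[
J_\nu(x)=\frac{1}{\sqrt{2\pi|x|}}\Biggl[\sum_{\alpha=\pm}
e^{i\alpha(x-\nu\pi/2-\sgn(x)\pi/4)}
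\sum_{j=0}^{r}\frac{(i\alpha)^j\kappa_j(\nu)}{x^j}
+O\Bigl(\frac{(1+\nu^2)^{r+1}}{|x|^{r+1}}\Bigr)\Biggr],
\]
where $\kappa_j(\nu)=\prod_{t=1}^j[4\nu^2-(2t-1)^2]/(8^jj!)$. Expand the
noise factor as well, and define coefficients $f^\alpha_{ijl}$ by
\begin{equation}
f^\alpha(a,b,c)=\sum_{u+v\leq r}
\frac{(i\alpha)^u\kappa_u(a-2b+c)}{(bK)^u}\,
\frac{[-\sigma^2(c-b)^2/2]^v}{v!}
=\sum_{i,j,l}f^\alpha_{ijl}\,a^ib^jc^l .
\label{poly}
\end{equation}
They are polynomials in $\sigma^2$ and $1/K$, with $0\leq i,l\leq2r$ and
$-r\leq j\leq2r$. Let $V_r$ be the matrix with elements
\[
\frac{\chi(c/\Lambda)}{\sqrt{2\pi|b|}}\sum_{\alpha=\pm}
e^{i\alpha(bK-(a-2b+c)\pi/2-\sgn(b)\pi/4)}f^\alpha(a,b,c).
\]
Both $\Lambda^2/K$ and $\sigma^2\Lambda^2$ are at most $\sigma^{1/2}$, and
each row and column has $O(\Lambda)$ elements. Therefore
\begin{equation}
\|V'\|,\ \|V_r\|\leq C\sigma^{-1/4},\qquad
\|V'-V_r\|\leq C\sigma^{r/2+1/4}.
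\label{approx}
\end{equation}

By inspection of these elements, the range of $V_r^2$ lies in the span of
the $n_r=4(5r+1)(2r+1)$ functions
\[
\psi_{\alpha'\alpha;ij}(a,b)=
\frac{\chi(a/\Lambda)\chi(b/\Lambda)}{\sqrt{2\pi|a|}}\,
e^{i\alpha(aK+a\pi-b\pi/2-\sgn(a)\pi/4)-i\alpha'a\pi/2}\,a^ib^j ,
\]
with $-r\leq i\leq4r$ and $0\leq j\leq2r$. For large $\Lambda$ they are
linearly independent. Indeed, the two values of $\alpha$ give exponential
polynomials in $b$ with different bases, and at fixed $\alpha$ the two
values of $\alpha'$ do the same in $a>0$. When $V_r$ acts on one of these
functions, the sum over $a$ factors out and has the form
\begin{equation}
\sum_{k\in q+\Z}\chi(k/\Lambda)\,
\frac{e^{-i\alpha\sgn(k)\pi/4}}{\sqrt{2\pi|k|}}\,k^ne^{iky}
=G^{(n)}_\alpha(y)+\Oi ,
\label{Gn}
\end{equation}
with $y\in\pm K+\pi\Z$. Here $G^{(n)}_\alpha$ is defined as the limit
$\Lambda\to\infty$. The limit exists, is uniformly bounded, and has the
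stated error, because summation by parts makes each dyadic range
$|k|\sim L$ contribute $O(L^{-\infty})$. Its parts with $k>0$ and $k<0$
are, up to elementary factors, the Lerch transcendents
$\Phi(e^{\pm iy},\frac12-n,q_\pm)$, where $q_\pm$ is the least positive
element of $\pm q+\Z$ (Ref.~\cite{DLMF}, Sec.~25.14). Up to $\Oi$, the
action of $V_r$ on the functions $\psi$ is thus the $n_r\times n_r$ matrix
\begin{equation}
\begin{split}
M_r|\alpha',\alpha;i,j)&=\sum_{\alpha''=\pm}\ \sum_{i',j',l}
f^{\alpha''}_{i'j'l}\,G^{(i+i')}_\alpha(y)\,|\alpha,\alpha'';j+j',l),\\
y&=\alpha(K+\pi)-(\alpha'+\alpha'')\pi/2 .
\end{split}
\label{Mr}
\end{equation}
This matrix has fixed size and bounded elements. Its eigenvalues therefore
agree with those of $V_r$ within $\Oi$.

To complete (B) we need a resolvent bound that does not deteriorate with
$r$. By (\ref{approx}), the singular values of $V'^2$ satisfy, for every
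$r$,
\begin{equation}
s_j\leq C\sigma^{-1/2}\ \text{ for all }j,\qquad
s_j\leq C\sigma^{r/2}\ \text{ for }j>n_r .
\label{sing}
\end{equation}
Weyl's inequality~\cite{GK} bounds the modulus of a product of $n$
eigenvalues by the product of the $n$ largest singular values. If $V'$ had
$2n_r$ eigenvalues of modulus at least $\sigma^N$, it would give
$\sigma^{4Nn_r}\leq C\sigma^{(r-1)n_r/2}$. This is false for $r=8N+2$ and
small $\sigma$. Hence there are $O(N^2)$ such eigenvalues.

Let $\Omega$ be the union of the open discs of radius $\sigma^{N+1}$ about
$0$ and about $\pm\mu_i$, where the $\mu_i$ are the eigenvalues of $V'$
with $|\mu_i|\geq\sigma^{N+2}$. Each component of $\Omega$ has diameter
$O(\sigma^{N+1})$. For $\mu\notin\Omega$ use the elementary bound
\[
\bigl\|(1-V'^2/\mu^2)^{-1}\bigr\|\leq
\frac{\prod_j(1+s_j/|\mu|^2)}{|\det(1-V'^2/\mu^2)|}.
\]
Apply (\ref{sing}) with $r=4N+8$. In the numerator, and also in the
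determinant written as a product over eigenvalues, all but a bounded
number of the $O(\sigma^{-1/2})$ factors are $1+O(\sigma^2)$. The other
factors lie between two fixed powers of $\sigma$. The resolvents of $V'$
and $V$ are therefore bounded by $\sigma^{-C_N}$ outside $\Omega$, with
$C_N$ depending only on $N$.

Now choose $r>2C_N+2$. By (\ref{homotopy}) and (\ref{approx}), no
eigenvalue leaves $\Omega$ along the straight paths from $V$ to $T$ and
from $V'$ to $V_r$. By continuity of the spectral projections, $T$, $V'$
and $V_r$ have equally many eigenvalues in each component of $\Omega$ that
does not contain $0$. This gives both the agreement and the count in (B).

For (A), apply (B) with $N=2$. We have $M_r=M^0+O(\eta)$, where $M^0$ is
obtained by setting $f^\alpha=1$. It sends the exponents $(i,j)$ to
$(j,0)$. Its square therefore maps into the invariant four dimensional
space $i=j=0$, on which only $G^{(0)}_\alpha$ appears. The function
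(\ref{G}) obeys $G(y+2\pi)=\omega G(y)$, with $\omega=e^{2\pi iq}$, and is
smooth away from $2\pi\Z$. Its Fourier coefficient at $k\in q+\Z$ is
\[
\frac{\sqrt2}{2\pi}\int_0^\infty t^{-1/2}e^{-ikt}\,dt
=\frac{e^{-i\sgn(k)\pi/4}}{\sqrt{2\pi|k|}} .
\]
Hence $G_+^{(0)}(y)=G(y)$ and $G_-^{(0)}(-y)=\overline{G(y)}$. In the
basis $(\alpha',\alpha)=(++),(+-),(-+),(--)$ the four dimensional block is
\begin{equation}
M=\begin{pmatrix}
A&0&B&0\\
B&0&\omega A&0\\
0&\bar\omega\bar A&0&\bar B\\
0&\bar B&0&\bar A
\end{pmatrix}.
\end{equation}
Its characteristic polynomial is the left side of (\ref{quartic}).

It is essential that $\Delta$ never vanishes. If $\xi\in(0,1)$ is the
fractional part of $y/2\pi$, summing a geometric series gives
\[
|G(y)|=\frac1\pi\Bigl|\int_0^\infty t^{-1/2}e^{-\xi t}h(t)\,dt\Bigr|,
\qquad h(t)=\frac{1}{1-\bar\omega e^{-t}} .
\]
The real part of $h$ is positive, and its imaginary part does not change
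sign. Thus $\mathrm{Re}[h(t)\bar h(t')]>0$. Writing $|G|^2$ as a double
integral shows that it is strictly decreasing in $\xi$. The values of
$\xi$ for $K$ and $K+\pi$ differ, so $|A|\neq|B|$ and $\Delta\neq0$. The
allowed pairs $(K\bmod2\pi,q)$ form a compact set, so $M$ and $M^{-1}$ are
uniformly bounded. Finally,
\[
(\mu-M^0)^{-1}=\mu^{-1}+\mu^{-2}M^0+\mu^{-2}(\mu-M)^{-1}(M^0)^2 .
\]
For bounded $\mu$ this has norm at most
$C|\mu|^{-2}\prod_{i=1}^4|\mu-\mu_i|^{-1}$, where the $\mu_i$ are now the
roots of (\ref{quartic}). A perturbation of size $O(\eta)$ therefore moves
the zero eigenvalues by $O(\eta^{1/2})$. It moves the four roots by
$O(\eta^{1/4})$, and a separated root by $O(\eta)$. This proves (A).

For (C), the smallest wave number $q$ is treated exactly. Identify
$|q+p,q)$ with the basis vector $p$ of $\ell^2(\Z)$. One step sends it to
$\sum_{p'}w(p')S_{p'p}|q,q+p')$. The term $p'=0$ stays in this subspace.
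The other terms start runs of $\ell\geq1$ kicks with wave numbers
$k_1,\dots,k_\ell\in\mathcal K$. The amplitude for such a run to end at
the basis vector $p''$ is
\[
(Y_\ell)_{p''p'}=K^{-\ell/2}[w(p')w(p'')]^{1/2}\,(q+p'',q|T^\ell|q,q+p').
\]
In particular $Y_1=d$, and $|d_p|\leq C(|p|K)^{-1/2}$ for $p\neq0$.

Bound each kick by (\ref{bessel}). If $\sigma\geq K^{-1/2+\epsilon}$, the
sum over each of the interior wave numbers $k_2,\dots,k_{\ell-1}$ is at
most
\[
\sup_{k'}\sum_{k\in\mathcal K}|k|^{-1/2}w(k-k')^{1/2}
\leq C\sigma^{-1/2}\leq C\Lambda_1^{1/2}.
\]
If $\sigma<K^{-1/2+\epsilon}$, the first estimate in (\ref{cancel})
restricts each of them to $|k|\leq2\Lambda_1$, at a cost $O(K^{-\infty})$.
Each interior sum is then again at most $C\Lambda_1^{1/2}$. Put
$\rho=(\Lambda_1/K)^{1/2}=K^{-1/4-\epsilon/8}$. Taking the Hilbert-Schmidt
norm and using $\sum_{p\neq0}w(p)/|p|\leq C\ln K$, we find
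\begin{equation}
\|Y_\ell\|\leq C_\ell\,\rho^{\ell-2}K^{-1}\ln K\qquad(\ell\geq2).
\label{runs}
\end{equation}

The same estimates for the row and column sums give
$\|T^\ell\|\leq C_\ell\sigma^{-2}\Lambda_1^{(\ell-2)/2}$. For the
contraction $U_1=\Pi U\Pi$ and $n\geq3$ this implies
\[
\|U_1^n\|\leq K^{-(n-1)/2}\|T^{n-1}\|\leq C_nK^3\rho^n .
\]
Fix $n_0>160/\epsilon$ and put $\rho_1=K^{-1/4-\epsilon/10}$. For large
$K$ we get $\|U_1^{n_0}\|\leq\rho_1^{n_0}$, and hence
$\|U_1^n\|\leq\rho_1^{n-n_0}$ for all $n$. So $z-U_1$ is invertible in the
region of (C), and $\|Y_\ell\|\leq\rho_1^{\ell-1-n_0}$.

Eliminating the block $z-U_1$ from $z-U$ leaves the Schur complement
$z-PS-\sum_{\ell\geq1}z^{-\ell}Y_\ell S$. The addition theorem for Bessel
functions gives $S^2=1$. Multiplication on the right by $zS$ then yields
(\ref{F}), with
\[
E(z)=\sum_{\ell\geq2}z^{1-\ell}Y_\ell .
\]
The bound on $E$ follows from (\ref{runs}) up to a large fixed $\ell$. The
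remaining terms form a geometric tail with ratio
$\rho_1/|z|\leq K^{-\epsilon/20}$. Here and below we use two standard
facts about analytic Fredholm families~\cite{GS}. Multiplication by an
invertible analytic family, and hence elimination of an invertible block,
preserves the multiplicities of the points of noninvertibility. Their
total multiplicity inside a contour is also preserved by an analytic
perturbation $F'$ with $\|F^{-1}F'\|<1$ on the contour.

Suppose now that $|J_0|\geq\delta$, where $J_0=J_0(\tau)$, so that $\tau$
is bounded. Let $v=(J_p(\tau))_{p\neq0}$. The identity $S^2=1$ gives
\[
S_Qv=-J_0v,\qquad S_Q^{-1}=S_Q-vv^T/J_0,\qquad
\|v\|^2=1-J_0^2\leq C\tau^2 .
\]
For $|z|\geq C_1K^{-1/4}$, with $C_1$ a large constant, the block $QFQ$
can be inverted by a Neumann series. Eliminating it leaves the scalar
equation
\[
\frac{z^2}{J_0}-z-\frac{v^T(d+E)v}{J_0^2}
+O\Bigl(\frac{\|v\|^2}{K|z|^2}\Bigr)=0 .
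\]
By Rouch\'e's theorem it has exactly one root in
$C_1K^{-1/4}\leq|z|\leq2$, and one iteration from $z=J_0$ gives
(\ref{slow}). For $z=K^{-1/4}\zeta$, with $\zeta$ in a fixed annulus,
eliminate instead the scalar block $z^2J_0-z$. This leaves
\[
K^{-1/2}\bigl[\zeta^2S_Q-\sqrt K\,d+O(K^{-1/4}\ln K)\bigr].
\]
The operators $\sqrt K\,d$ form a precompact family in norm, because
$\sqrt K|d_p|\leq C|p|^{-1/2}$. Along any sequence $K\to\infty$ on which
they and $\tau$ converge, the second fact quoted above gives the agreement
stated in (C). Every sequence has such a subsequence, so the agreement is
uniform. This completes the proofs.

The resonances can now be collected. For $|\tau|\ll1$, Eq.~(\ref{slow})
becomes
\[
z=1-\frac{q^2K^2}{4}\Bigl[1-2J_2(K)e^{-\sigma^2}
+O(\tau^2+K^{-1}\ln K)\Bigr],
\]
which is the diffusive family. At $\tau=0$ the matrix $S_Q$ is the
reflection $p\to-p$, and the fast resonances form the quartets
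\[
z^4\simeq J_{2p}(pK)^2e^{-2\sigma^2p^2}.
\]
This is the angular family. Its noise exponent is twice the one in the
final formula of Ref.~\cite{KF}, a difference that disappears as
$\sigma\to0$. The quartet structure is special to $\tau=0$. In the trace
of $(S_Q^{-1}d)^3$, the only terms through order $\tau^2$ contain two
reflections and one diagonal element
$(S_Q^{-1})_{pp}=-\tau^2/8+O(\tau^4)$, with $p=\pm1$. Thus
\[
\sum\lambda^3=-\tfrac34\,\tau^2
\bigl[\sqrt K\,J_2(K)e^{-\sigma^2}\bigr]^3+O(\tau^3).
\]
The symmetry $\lambda\to-\lambda$ is broken when $J_2(K)\neq0$, and the
angular rates vary with $q$ on the scale $1/K$.

For $|q|\geq\delta$ neither family in (\ref{old}) is present. The leading
rates are instead
\begin{equation}
\gamma_i=\tfrac12\ln K-\ln|\mu_i|+o(1),\qquad i=1,\dots,4,
\label{rates}
\end{equation}
as $\sigma\to0$ within (\ref{range}), where the $\mu_i$ solve
(\ref{quartic}). A torus of fixed size $s\geq2$ thus has $4(s-1)$ such
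resonances. The simplest case is $s=2$ and $q=1/2$. Then $A$ and $B$ are
real alternating sums, and the quartic factorizes into
$(\mu^2-\Delta)(\mu^2-2A\mu+\Delta)$. The resonances are
\begin{equation}
z\simeq\pm\sqrt{\frac{A^2+B^2}{K}},\qquad z\simeq\frac{A\pm iB}{\sqrt K}.
\end{equation}
All four have the same modulus to leading order. If $s\to\infty$ is taken
first, (\ref{rates}) applies to a fraction $1-2\delta$ of the sectors,
with $\delta$ arbitrarily small.

The noise does not enter (\ref{quartic}). These rates therefore keep their
values as the noise is lowered through the whole range
$K^{-1+\epsilon}\leq\sigma\ll1$. Nothing is claimed for
$\sigma\lesssim1/K$, where accelerator islands can survive the
noise~\cite{KRW}. In particular the limit $\sigma\to0$ at fixed $K$ is not
treated. In the sectors $|q|<\delta$, only resonances above
$K^{-1/4-\epsilon/20}$ have been analyzed. The results are analytical and
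have not been tested numerically.

In summary, the diffusive and angular rates do not exhaust the relaxation
spectrum of the kicked rotor. They describe wave numbers very close to an
integer. Away from the integers, relaxation is governed by four resonances
of order $K^{-1/2}$, given in closed form by (\ref{quartic}). In these
sectors the matrices (\ref{Mr}) account for every resonance, down to any
prescribed power of the noise.

\end{document}
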